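# Stopping an invasion with finite effort under long-range dispersal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A common response to a biological invasion is to remove individuals near its front. We determine when a finite removal effort per unit time can stop the front, for an arbitrary symmetric Lévy dispersal and a monostable or ignition reaction. The answer is an explicit integral test. If the integral diverges, every time-dependent strategy fails. If it converges, and the reaction is mildly regular at zero, a stationary strategy succeeds. We also characterize the invasions that can be reversed, and those that can be stopped by acting in a fixed strip.

**Keywords:** Reaction-diffusion equation, nonlocal dispersal, Allee effect, barrier zone.

**AMS Subject Classification:** 35K57, 35R11, 92D25, 93C20.

## 1 Introduction

When a pest is too well established to be eradicated, managers often treat a barrier zone in order to slow, stop or reverse its advance [13, 17]. Long-range dispersal works against them. It carries individuals over the treated zone, and it can make the front accelerate [9, 12]. An Allee effect works in their favour, because it delays the growth of these outlying colonies. Without control, the balance between the two mechanisms is well understood for power laws [1, 4, 11]. For instance, with the fractional Laplacian of order $2s$ and the reaction $u^p(1-u)$, traveling fronts exist exactly when $2s(p-1)\ge p$.

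The controlled problem has mostly been studied for local diffusion and bistable reactions. A wide hostile zone then blocks the front [14], and a moving one, called a *rolling carpet*, pushes it back [3]. Blocking was extended to compactly supported jump kernels in [5]. Bressan, Chiri and Salehi [7] asked which front speeds can be imposed by an integrable control, and at what cost. For removal proportional to the density, they answered this for bistable traveling profiles, and their analysis was completed in [6]. Bressan and Zhang [8] showed, for a diffusive system, that an integrable control cannot lift the constraint that linearization puts on the wave speed.

These results leave open whether a finite effort suffices when the Allee effect is weak or the jumps are unbounded. To our knowledge no criterion was known in that setting. We give one, which covers controls that are neither traveling nor planar.

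We consider the equation
$$
\partial_tu=Lu+f(u)-a(t,x)\,u,\qquad u(0,x)=u_0(x):=\mathbf 1_{\{x_1<0\}}, \tag{1}
$$
on $\Omega=\mathbb R\times\mathbb T$. Here $\mathbb T$ is a flat torus of dimension $N-1\ge0$ and of any size, with its measure normalized to one. The operator $L$ is a general symmetric Lévy generator:
$$
Lv(x)=\operatorname{div}(A\nabla v)(x)+\int\big(v(x+z)+v(x-z)-2v(x)\big)\,\nu(dz).
$$
The matrix $A$ is constant, symmetric and positive semidefinite. The measure $\nu$ is carried by $\{z\in\mathbb R^N\setminus\{0\}:z_1\ge0\}$ and satisfies $\int\min(1,|z|^2)\,d\nu<\infty$. This includes the Laplacian, the fractional Laplacians, convolution operators and their sums.

We set $\sigma=A_{11}$, we denote by $\nu_1$ the image on $(0,\infty)$ of $\nu|_{\{z_1>0\}}$ under $z\mapsto z_1$, and we assume that $\sigma>0$ or $\nu_1\neq0$. The tail of the dispersal is
$$
\tau(r)=\nu_1\big((r,\infty)\big).
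$$
The reaction $f$ is Lipschitz on $[0,1]$ and, for some $\theta\in[0,1)$,
$$
f=0\ \text{ on }[0,\theta]\cup\{1\},\qquad f>0\ \text{ on }(\theta,1).
$$
Thus $\theta=0$ is the *monostable case*, which includes weak Allee effects, and $\theta>0$ is the *ignition case*. A *control* is a measurable function $a\ge0$ that is bounded on each set $(0,T)\times\Omega$. Its *effort*, per unit time and per unit area of front, is
$$
M(a)=\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_\Omega a\,dx\,dt .
$$

Section 2 contains the statements, and Section 3 gathers elementary estimates on $L$. In Section 4 we bound the effort of an arbitrary control from below. In Section 5 we build controls from super-solutions. The theorems are deduced in Section 6, and the Appendix proves Lemma 1.

## 2 Main results

Fix a tolerated density $\delta\in(0,\frac12)$. The position and the speed of the front are
$$
X(t)=\inf\big\{r:\ u(t,\cdot)\le\delta\text{ a.e. on }\{x_1>r\}\big\},\qquad c(a)=\limsup_{t\to\infty}\frac{X(t)}t .
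$$
Both may be infinite. We say that $a$ *stops* the invasion if $\limsup_{t\to\infty}X(t)<+\infty$, and *reverses* it if $c(a)<0$.

### 2.1 Presentation of the main results: Stopping the invasion

For $r>0$, define
$$
\Xi(r)=\min_{0<u\le1/2}\left\{\frac{f(u)}u+\frac{\tau(r)}u+\Big(\frac{\ln u}r\Big)^2\right\}.
$$
Informally, the three terms are the removal rates needed to hold the density at the value $u$, at distance $r$ from the front, against growth, long jumps and diffusion. Our test is
$$
\int_1^\infty\Xi(r)\,dr<\infty. \tag{T}
$$
It splits into two simpler conditions. For $m\ge0$ and $\varphi\ge1$, let
$$
\Phi(m)=\inf_{0<u\le1/2}\frac{f(u)+m}u,\qquad \gamma_*(\varphi)=\min_{e^{-\varphi}\le u\le1/2}\frac{f(u)}u .
$$

**Lemma 1.** *Condition* (T) *holds if and only if*
$$
\int_1^\infty\Phi(\tau(r))\,dr<\infty\qquad\text{and}\qquad\int_1^\infty\sqrt{\gamma_*(\varphi)}\,d\varphi<\infty .
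$$

Here are some examples.

| Reaction near $0$ | Dispersal | Condition (T) |
|---|---|---|
| ignition | arbitrary | $\int_1^\infty\tau<\infty$ |
| $f(u)/u$ nondecreasing | $L=\Delta$ | $\int_0^{1/2}\sqrt{f(u)}\,u^{-3/2}du<\infty$ |
| $f\asymp u^p$, $p\ge1$ | $\tau\asymp r^{-\alpha}$ | $\alpha(p-1)>p$ |
| $f\asymp u\,(\ln\frac1u)^{-q}$, $q>0$ | $-\ln\tau\asymp r^{\alpha}$ | $q>2$ and $q\alpha>1$ |

One implication below uses a regularity assumption on $f$. No regularity of $\nu$ is needed.

**(H)** On some interval $(0,u_*]$, the ratio $f(u)/u$ lies between two positive multiples of a continuous function $g$ such that each of $g(u)|\ln u|^2$ and $g(u)|\ln u|^3$ is monotone.

This holds for all ignition reactions, and whenever $f$ is comparable near $0$ to a product of powers, iterated logarithms and factors $e^{-u^{-q}}$.

**Theorem 1.**

*(i) If* (T) *fails, then for every $M<\infty$ there is $\beta>0$ such that $c(a)\ge\beta$ for every control with $M(a)\le M$.*

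*(ii) If* (T) *and* (H) *hold, then some stationary control $a=a(x_1)\in L^1(\mathbb R)\cap L^\infty(\mathbb R)$ stops the invasion.*

### 2.2 Presentation of the main results: Moving and fixed zones

We next consider zones of finite width moving at a speed $c\in\mathbb R$:
$$
a(t,x)=\lambda\,\mathbf 1_{\{0\le x_1-ct\le\ell\}}. \tag{2}
$$

**Theorem 2.** *A control of finite effort can reverse the invasion if and only if $\theta>0$ and $\int_1^\infty\tau<\infty$. In that case, for every $c<0$ there are $\lambda$ and $\ell$ such that* (2) *gives $X(t)\le ct+\ell$.*

**Theorem 3.** *A bounded control supported in a fixed strip $\{|x_1|\le\ell\}$ can stop the invasion, for some $\ell$, if and only if $\theta>0$ and $\int z^2\,\nu_1(dz)<\infty$. In that case one can take* (2) *with $c=0$.*

A moving zone therefore requires a first moment of the jumps, whereas a fixed zone requires a second moment. For power laws we can also say exactly how much the invasion can be slowed.

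**Theorem 4.** *Assume that $f(u)\sim f_0u^p$ as $u\to0$ and $\tau(r)\sim\tau_0r^{-\alpha}$ as $r\to\infty$, where $p>1$ and $\alpha,f_0,\tau_0>0$. Then*
$$
\inf_{M(a)<\infty}c(a)=
\begin{cases}
0&\text{if }\alpha(p-1)>p,\\[2pt]
c_*:=p\,\big((p-1)f_0\big)^{1/p}\,\tau_0^{1-1/p}&\text{if }\alpha(p-1)=p,\\[2pt]
+\infty&\text{if }\alpha(p-1)<p.
\end{cases}
$$

For $L=\partial_x^2-(-\Delta)^s$, the number $c_*$ was obtained in [4, Theorem 1.6] as a lower bound for the speeds of uncontrolled fronts.

**Corollary 1.** *Let $L=-(-\Delta)^s$ with $0<s<1$.*

*(i) For $f=u^p(1-u)$ with $p\ge1$, a finite effort can stop the invasion if and only if $2s(p-1)>p$.*

*(ii) For an ignition reaction, a finite effort can stop the invasion if and only if $s>\frac12$, and it can then also reverse it. No bounded control supported in a fixed strip stops it.*

**Remark.** Bistable reactions need no condition on $\nu$. If $f(w)<0$ for some $w\in(0,\delta]$, then Lemma 2 below, applied to a profile equal to $w$ near $+\infty$, shows that (2) works at every speed.

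### 2.3 Idea of the proof

Let $P_t$ be the convolution semigroup generated by $L$. We work with the mild solution of (1), which is unique and takes values in $[0,1]$. A *profile* is a function $W\in C_b^2(\mathbb R)$ with $0<W\le1$ and $W=1$ on $(-\infty,0]$. Functions on $\mathbb R$ are viewed as functions of $x_1$.

**Lemma 2 (Comparison principle).** *Let $W$ be a profile and $c\in\mathbb R$. The function*
$$
a_W=\frac{(LW+cW'+f(W))_+}{W}
$$
*is locally bounded and vanishes on $(-\infty,0]$. If a control satisfies $a(t,x)\ge a_W(x_1-ct)$, then $u(t,x)\le W(x_1-ct)$.*

Indeed, $LW\le0$ at every maximum point of $W$. The comparison is standard: on a bounded time interval the map $v\mapsto\lambda v+f(v)-av$ is nondecreasing for large $\lambda$, so Picard iteration with $e^{-\lambda t}P_t$ preserves order.

The positive results follow by choosing $W$ well. As in the rolling carpet constructions of [2, 3], the super-solution equals the invaded state on one side and is small on the other, and the control absorbs the error in between.

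Comparison is poorly suited to the negative results, since we know only the integral of $a$. We instead follow the integral of $\ln(u+\varepsilon)$. The control lowers it at a rate of at most $\int a$, however it is distributed, while growth and symmetric dispersal both raise it. We bound this production from below by a flux that telescopes across the front. When (T) fails, the flux can be made arbitrarily large.

## 3 Analysis of the dispersal operator

Throughout, $C$ denotes a positive constant that may change from line to line. Let $Y_t$ be the first coordinate of the Lévy process generated by $L$, started at $0$. We use a smooth version of Pruitt's function [16],
$$
h(r)=\frac\sigma{r^2}+\int\frac{z^2}{r^2+z^2}\,\nu_1(dz).
$$
It is decreasing and $r^2h(r)$ is nondecreasing. Hence $|h'(r)|\le2h(r)/r$ and $h(r/2)\le4h(r)$. We also set
$$
\mathcal E(\zeta)=\sigma\int_{\mathbb R}\zeta'^2+\iint\big(\zeta(y)-\zeta(y-z)\big)^2\,dy\,\nu_1(dz).
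$$

**Lemma 3.** *Let $\zeta$ be smooth on $\mathbb R$, and write $\zeta_R=\zeta(\cdot/R)$.*

*(i) There is an absolute constant $C_0$ such that, for $W\in C_b^2(\mathbb R)$ and $r>0$,*
$$
|LW(y)|\le C_0\,h(r)\Big(\|W\|_\infty+r^2\sup_{|y'-y|\le r/2}|W''(y')|\Big).
$$

*(ii) We have $\mathbb P(|Y_t|\ge r)\le C\,t\,h(r)$.*

*(iii) If $\zeta$ has compact support, then $\mathcal E(\zeta_R)\le C(\zeta)\,Rh(R)$.*

*(iv) Assume $\int_1^\infty\tau<\infty$. Then $\int_1^\infty h<\infty$ and $Rh(R)\to0$. If $\zeta'$ has compact support, then $\mathcal E(\zeta_R)$ and $\|L\zeta_R\|_{L^1}$ are finite and tend to $0$ as $R\to\infty$.*

*Proof.* For (i), split the jump integral at $z=r/2$. For (ii), apply (i) and Dynkin's formula to $W(\cdot/r)$, where $0\le W\le1$, $W(0)=0$ and $W=1$ outside $(-1,1)$. Point (iii) follows from
$$
\int(\zeta_R(y)-\zeta_R(y-z))^2\,dy\le CR\min(1,z^2/R^2).
$$
In (iv), this integral and the $L^1$ norm of the second difference of $\zeta_R$ are both at most $C\min(z,z^2/R)$, so dominated convergence applies. Finally, $\int_1^\infty z^2(r^2+z^2)^{-1}dr\le\min(z^2,\pi z/2)$. Thus $h$ is integrable at infinity, and $Rh(R)\to0$ by monotonicity. ∎

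We shall use Le Cam's concentration inequality [15, Chapter III]. It states that an infinitely divisible law with Gaussian variance $s^2$ and Lévy measure $\Pi$ gives any interval of length $r$ a mass of at most $C\big(s^2/r^2+\int\min(1,z^2/r^2)\,\Pi(dz)\big)^{-1/2}$, with $C$ absolute. In particular,
$$
\mathbb P(|Y_t|\le r)\le C\,\big(t\,h(r)\big)^{-1/2}. \tag{3}
$$
Lastly, since $f\ge0$ and $u\le1$, Duhamel's formula gives
$$
u(t,x)\ge\mathbb P(Y_t>x_1)-d(t,x),\qquad d\ge0,\qquad\int_\Omega d(t,\cdot)=\int_0^t\!\!\int_\Omega a, \tag{4}
$$
where $d(t)=\int_0^tP_{t-s}a(s)\,ds$.

## 4 Construction of a lower bound on the effort

### 4.1 A logarithmic inequality

Let $0<\varepsilon\le\frac18$. For $w,w'\in[0,1]$ put
$$
k_\varepsilon(w',w)=\frac{(w'-w)_+^2}{(w'+\varepsilon)(w+\varepsilon)},
$$
which is nondecreasing in $w'$. For a smooth function $v:\Omega\to[0,1]$ put
$$
D_\varepsilon[v](x)=\frac{f(v)}{v+\varepsilon}+\frac{A\nabla v\cdot\nabla v}{(v+\varepsilon)^2}+\int k_\varepsilon\big(v(x-z),v(x)\big)\,\nu(dz).
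$$

**Definition 1.** A *calibration at level* $\varepsilon$ consists of

- a nondecreasing Lipschitz function $G$ on $[0,1]$ with $G(0)=0$ and $G(1)=1$, required to vanish on $[0,\frac12]$ if $\theta>0$;
- a vector $\xi\in\mathbb R^N$ with $\xi_1\ge0$;
- a finite measure $\mu$ carried by a slab $\{0<z_1\le Z\}$,

such that every smooth $v:\Omega\to[0,1]$ satisfies, almost everywhere,
$$
D_\varepsilon[v](x)\ge-\xi\cdot\nabla\big(G(v)\big)(x)+\int\big(G(v(x-z))-G(v(x))\big)\,\mu(dz). \tag{5}
$$
Its *flux* is $J=\xi_1+\int z_1\,d\mu$.

The next proof uses the logarithmic test function of Picone and Moser. See [10] for its use with nonlocal operators.

**Proposition 1.** *Let $\zeta\in C_c^\infty(\mathbb R;[0,1])$, $0<\eta\le\frac12$ and $T>0$. Set*
$$
\mathcal B=\int_\Omega\zeta^2\ln\frac{u(T)+\varepsilon}{u_0+\varepsilon}+\int_0^T\!\!\int_\Omega\zeta^2a+\frac{2T}\eta\,\mathcal E(\zeta).
$$
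*Then*
$$
(1-\eta)\int_0^T\!\!\int_\Omega\zeta^2\frac{f(u)}{u+\varepsilon}\le\mathcal B, \tag{6}
$$
*and every calibration at level $\varepsilon$ satisfies*
$$
(1-\eta)\,J\int_0^T\!\!\int_\Omega G(u)\,(\zeta^2)'\le\mathcal B+C(\mu)\,T\,\|(\zeta^2)''\|_{L^1}. \tag{7}
$$

*Proof.* Let $u_n=\chi_n*u$ be spatial mollifications of $u$. They have bounded spatial derivatives, are locally Lipschitz in time, and satisfy
$$
\partial_tu_n=Lu_n+\chi_n*(f(u)-au).
$$
Write $v=u_n+\varepsilon$, $\rho=v(x-z)/v(x)$, $\zeta=\zeta(x_1)$ and $\tilde\zeta=\zeta(x_1-z_1)$. Integration by parts and a translation give
$$
\int\zeta^2\frac{Lv}v=\int\big(\zeta^2A\nabla\ln v\cdot\nabla\ln v-2\zeta A\nabla\zeta\cdot\nabla\ln v\big)+\iint I\,dx\,\nu(dz),
$$
where $I=\zeta^2(\rho-1)+\tilde\zeta^2(\rho^{-1}-1)$. The first integrand is at least
$$
(1-\eta)\,\zeta^2A\nabla\ln v\cdot\nabla\ln v-\sigma\zeta'^2/\eta .
$$
If $\rho\ge1$, then $k:=k_\varepsilon(u_n(x-z),u_n(x))=(\rho-1)^2/\rho$ and $0\le1-\rho^{-1}\le\min(1,\sqrt k)$. Therefore
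$$
\begin{aligned}
I=\zeta^2k-(\tilde\zeta^2-\zeta^2)(1-\rho^{-1})&\ge\zeta^2k-2\zeta|\tilde\zeta-\zeta|\sqrt k-(\tilde\zeta-\zeta)^2\\
&\ge(1-\eta)\zeta^2k-\tfrac2\eta(\tilde\zeta-\zeta)^2 .
\end{aligned}
$$
If $\rho<1$, then $k=0$, and the same final bound follows by exchanging the two points.

Multiply the equation for $u_n$ by $\zeta^2/v$ and integrate. The mollifications converge boundedly and in $L^1_{\rm loc}$, so
$$
(1-\eta)\limsup_{n\to\infty}\int_0^T\!\!\int\zeta^2D_\varepsilon[u_n]\le\mathcal B .
$$
Keeping only the reaction term gives (6). By (5),
$$
\int\zeta^2D_\varepsilon[u_n]\ge\int G(u_n)\Big[\xi_1(\zeta^2)'+\int\big(\zeta^2(x_1+z_1)-\zeta^2(x_1)\big)\,\mu(dz)\Big]dx .
$$
By Taylor's formula, the bracket differs from $J(\zeta^2)'$ by at most $\frac12\|(\zeta^2)''\|_{L^1}\int z_1^2\,d\mu$ in $L^1$. This gives (7). ∎

### 4.2 Construction of two calibrations

The first calibration accounts for long jumps. Fix $b\in[\frac34,1)$ with $b>\theta$, let $b'=(1+b)/2$, and set
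$$
\Phi_\varepsilon(m)=\min_{0\le w\le b'}\Big\{m\,k_\varepsilon(b,w)+\frac{f(w)}{w+\varepsilon}\Big\},\qquad m\ge0. \tag{8}
$$
This function is concave, nondecreasing and Lipschitz, with $\Phi_\varepsilon(0)=0$. It is positive for $m>0$, because $f>0$ on $[b,b']$.

**Lemma 4.** *Let $G$ equal $0$ on $[0,b]$, equal $1$ on $[b',1]$, and be affine in between. There are calibrations $(G,0,\mu_n)$ at level $\varepsilon$ whose fluxes satisfy*
$$
\sup_nJ_n\ge\sum_{j\ge1}\Phi_\varepsilon(\tau(j)).
$$

*Proof.* Let $Z_j=\{j<z_1\le j+1\}$, so that $\nu(Z_j)=\tau(j)-\tau(j+1)$. Omitting the layers of zero measure, define
$$
\mu_n(E)=\sum_{j=1}^n\frac{\nu(E\cap Z_j)}{\nu(Z_j)}\int_{\tau(j+1)}^{\tau(j)}\Phi_\varepsilon'(m)\,dm .
$$
For $E\subset\{z_1>1\}$, this is the integral of $\Phi_\varepsilon'$ against a function with values in $[0,1]$ and integral at most $\nu(E)$. Since $\Phi'_\varepsilon$ is nonnegative and nonincreasing, $\mu_n(E)\le\Phi_\varepsilon(\nu(E))$.

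We check (5) at a point $x$. If $v(x)\ge b'$, its right side is nonpositive. Otherwise let $E=\{z:z_1>1,\ v(x-z)>b\}$. The right side is then at most
$$
\mu_n(E)\le\Phi_\varepsilon(\nu(E))\le\nu(E)\,k_\varepsilon(b,v(x))+\frac{f(v(x))}{v(x)+\varepsilon}\le D_\varepsilon[v](x).
$$
Finally, $J_n\ge\sum_{j\le n}j\big(\Phi_\varepsilon(\tau(j))-\Phi_\varepsilon(\tau(j+1))\big)$. Since $\Phi_\varepsilon(\tau(j))\to0$, these sums increase to the stated series. ∎

The second calibration accounts for short displacements, in the manner of the Modica–Mortola inequality. For $L=\Delta$, the corresponding integral $\int\sqrt f\,u^{-3/2}du$ also appears in the costs of bistable profiles computed in [6, 7].

**Lemma 5.** *Let $\theta=0$. At every level $\varepsilon$ there is a calibration with flux $J_\varepsilon>0$. If $\int_1^\infty\sqrt{\gamma_*}=\infty$, then $J_\varepsilon\to\infty$ as $\varepsilon\to0$.*

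*Proof.* Use the variable $\varphi=-\ln(w+\varepsilon)$, for $w\in[0,1]$. Let $s(\varphi)$ be the largest $1$-Lipschitz minorant of $\sqrt{f(w)/(w+\varepsilon)}$ in this variable, and let $S_\varepsilon>0$ be its integral. Define
$$
G(w)=\frac1{S_\varepsilon}\int_{-\ln(w+\varepsilon)}^{-\ln\varepsilon}s(\varphi)\,d\varphi .
$$

If $\sigma>0$, take $\mu=0$ and $\xi=2S_\varepsilon\sigma^{-1/2}A\mathbf e_1$. With $\varphi=-\ln(v+\varepsilon)$, the Cauchy–Schwarz inequality gives
$$
-\xi\cdot\nabla(G(v))\le2s(\varphi)\sqrt{A\nabla\varphi\cdot\nabla\varphi}\le s(\varphi)^2+A\nabla\varphi\cdot\nabla\varphi\le D_\varepsilon[v].
$$

If $\sigma=0$, fix a nonzero measure $\mu_0\le\nu$ of mass at most one, carried by a slab $\{0<z_1\le Z\}$. Take $\xi=0$ and $\mu=S_\varepsilon\mu_0$. For $w'>w$ and $l=\ln\frac{w'+\varepsilon}{w+\varepsilon}$, we have $k_\varepsilon(w',w)=2(\cosh l-1)\ge l^2$. With $\varphi=-\ln(w+\varepsilon)$, it follows that
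$$
S_\varepsilon\big(G(w')-G(w)\big)\le s(\varphi)\,l+\tfrac12l^2\le\frac{f(w)}{w+\varepsilon}+k_\varepsilon(w',w).
$$
The outer inequality is trivial for $w'\le w$. Integrating it against $\mu_0$ gives (5).

In both cases $J_\varepsilon$ is a fixed multiple of $S_\varepsilon$. If $1\le\varphi\le\ln\frac1{2\varepsilon}$, then $\max(\varepsilon,e^{-\varphi-1})\le w\le\frac12$, so $f(w)/(w+\varepsilon)\ge\gamma_*(\varphi+1)/2$. Consequently
$$
s(\varphi)\ge\min\Big(1,\sqrt{\gamma_*(\varphi+2)/2}\Big)\qquad\text{for }2\le\varphi\le\ln\tfrac1{2\varepsilon}-1 .
$$
Since $\gamma_*$ is bounded, the last assertion follows. ∎

### 4.3 The lower bound

**Proposition 2.** *Let $0<c<\infty$. Suppose that some control satisfies $M(a)\le M<\infty$ and $c(a)<c$. Then $\int_1^\infty\tau<\infty$, and every calibration at level $\varepsilon$ satisfies*
$$
J\le M+c\ln(1+1/\varepsilon). \tag{9}
$$

*Proof.* Choose $t_0$ such that $u(t)\le\delta$ on $\{x_1>ct\}$ for all $t\ge t_0$.

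**Step 1: The number $\Lambda=\liminf_{R\to\infty}Rh(R)$ is finite.** Let $K>c$. Averaging (4) over $\{cT<x_1<KT\}$ gives, for large $T$,
$$
\delta\ge\mathbb P(Y_T>KT)-\frac{M+1}{K-c}.
$$
If $\Lambda=\infty$, the probability tends to $\frac12$ as $T\to\infty$, by (3) and symmetry. For large $K$ this contradicts $\delta<\frac12$.

**Step 2: An estimate on the flux.** Fix a calibration, $K\ge1$ and $\eta\in(0,\frac12]$. Let $R\to\infty$ along a sequence with $Rh(R)\to\Lambda$, and set $T=R/K$. Choose a smooth $\zeta_0$ that

- increases from $0$ to $1$ on $[-2K,-K]$, with slope at most $2/K$;
- equals $1$ on $[-K,c]$;
- decreases to $0$ on $[c,c+\eta]$, and vanishes elsewhere.

Apply (7) with $\zeta=\zeta_0(\cdot/T)$. We have $\|(\zeta^2)''\|_{L^1}=O(1/T)$. Lemma 3(iii) gives $\mathcal E(\zeta)\le C_1Rh(R)$, with $C_1=C_1(K,c,\eta)$. The logarithm in $\mathcal B$ is nonpositive on $\{x_1<0\}$, so
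$$
\limsup\frac{\mathcal B}T\le(c+\eta)\ln(1+1/\varepsilon)+M+\frac{2C_1\Lambda}\eta .
$$

On the left ramp $\{-2R<x_1<-R\}$, the function $(\zeta^2)'$ is a probability density bounded by $4/R$. Moreover $1-G(u)\le\operatorname{Lip}(G)(1-u)$. By (4) and Lemma 3(ii), for large $T$ and all $t\le T$,
$$
\int_{\{x_1<0\}}G(u(t))\,(\zeta^2)'\ge1-\frac{C_2}K,\qquad C_2=C\operatorname{Lip}(G)\,(\Lambda+M+1).
$$

On the right ramp, $-(\zeta^2)'$ is a probability density of size $O(1/T)$, and $u\le\frac12$ for $t_0\le t\le T$. For some $C_3$ we have $G\le\eta+C_3f$ on $[0,\frac12]$. Indeed, either $G$ vanishes there, or $f>0$ on $(0,\frac12]$. Next, apply (6) with the cutoff obtained by replacing $c$ with $c+\eta$. It shows that the space-time integral of $f(u)$ over the right ramp is $O(T)$. Hence
$$
\int_0^T\!\!\int_{\{x_1>0\}}G(u)\,|(\zeta^2)'|\le\eta T+O(1).
$$
Dividing (7) by $T$ and passing to the limit, we obtain
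$$
(1-\eta)\Big(1-\eta-\frac{C_2}K\Big)J\le(c+\eta)\ln(1+1/\varepsilon)+M+\frac{2C_1\Lambda}\eta . \tag{10}
$$

**Step 3: Conclusion.** Fix $\varepsilon$ and apply (10) to the calibrations of Lemma 4, with $\eta=\frac14$ and $K\ge4C_2$. They share the same $G$, so their fluxes are bounded. Thus $\sum_j\Phi_\varepsilon(\tau(j))<\infty$. By concavity and positivity, $\Phi_\varepsilon(m)\ge m/C$ on $[0,\tau(1)]$, and therefore $\int_1^\infty\tau<\infty$.

Lemma 3(iv) now gives $\Lambda=0$. For an arbitrary calibration, let $K\to\infty$ and $\eta\to0$ in (10) to obtain (9). ∎

## 5 Construction of super-solutions

### 5.1 Technical lemma

The minimizer in the definition of $\Xi(r)$ suggests a profile, but it can be very irregular in $r$. The next lemma regularizes it.

**Lemma 6.** *Assume $\theta=0$,* (T) *and* (H)*. There are $\kappa\in(0,1)$ and a smooth function $\varphi\ge1$ on $[0,\infty)$, tending to $+\infty$, such that*
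$$
0\le\varphi'(r)\le\frac{\kappa\,\varphi(r)}r,\qquad|\varphi''(r)|\le\frac{C\varphi(r)}{r^2}, \tag{11}
$$
$$
\int_{[1,\infty)}z^2e^{\kappa\varphi(z)}\Big(\int_z^\infty\frac{\varphi(r)^2}{r^2}\,dr\Big)\nu_1(dz)<\infty, \tag{12}
$$
*and the function*
$$
r\longmapsto e^{\varphi(r)}f(e^{-\varphi(r)})+\tau(r/2)\,e^{\varphi(r)}+\frac{\varphi(r)^2}{r^2} \tag{13}
$$
*is bounded and integrable on $[1,\infty)$.*

*Proof.* **Step 1: Consequences of (H).** Write $\gamma(\psi)=g(e^{-\psi})$, and let $e^{-\varphi_1(r)}$ be a minimizer for $\Xi(r)$. The function $\Xi$ is nonincreasing and integrable, so it tends to $0$. Since $f>0$ on $(0,\frac12]$, this forces $\varphi_1(r)\to\infty$. For large $r$,
$$
\gamma(\varphi_1(r))+\tau(r)e^{\varphi_1(r)}+\frac{\varphi_1(r)^2}{r^2}\le C\,\Xi(r). \tag{14}
$$
If $\psi^2\gamma(\psi)$ were nondecreasing, (14) would give $\Xi(r)\ge1/(Cr)$, contrary to (T). It is therefore nonincreasing, and $\gamma$ decreases strictly to $0$.

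Set $j=3$ if $\psi^3\gamma(\psi)$ is nonincreasing, and $j=2$ otherwise. In both cases $\psi^j\gamma(\psi)$ is nonincreasing. When $j=2$ we also have $\gamma(\psi)\ge\psi^{-3}/C$. Put $\kappa=5/(4j)$.

**Step 2: Regularization.** Define
$$
B(r)=C'\int_0^1s^{1/4}\,\Xi(\max(rs,1))\,ds .
$$
This function is positive, nonincreasing and integrable on $(0,\infty)$, so $B(r)\le C/r$. A change of variable shows that $r^{5/4}B(r)$ is nondecreasing. If $C'$ is large, then $B(r)\ge\gamma(\varphi_1(r))$ for large $r$, by (14).

Let $\varphi_2=\gamma^{-1}\circ B$ on $[r_0,\infty)$, with $r_0$ large, and extend it continuously by a constant on $[0,r_0]$. Then $\varphi_2\ge1$ is nondecreasing and unbounded, and $\varphi_2\le\varphi_1$ on $[r_0,\infty)$. The identity
$$
\frac{\varphi_2^j}{r^{5/4}}=\frac{\varphi_2^j\,\gamma(\varphi_2)}{r^{5/4}B}\qquad(r\ge r_0)
$$
shows that $\varphi_2(r)/r^\kappa$ is nonincreasing.

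Let $\chi$ be a smooth probability density supported in $[\frac18,\frac14]$, and set $\varphi(r)=\int\varphi_2(rs)\chi(s)\,ds$. Then
$$
\varphi_2(r/8)\le\varphi(r)\le\varphi_2(r/4)\le2\varphi_2(r/8).
$$
The function $\varphi$ inherits both monotonicity properties of $\varphi_2$, which gives the first part of (11). The second follows by differentiating $\varphi(r)=\int\varphi_2(y)\chi(y/r)\,dy/r$ twice. By (14), the function (13) is at most $C\big(B(r/8)+\Xi(r/4)\big)$ for large $r$. It is thus bounded and integrable.

**Step 3: Proof of (12).** We claim that the integrand is at most $Cze^{\varphi(z)}$.

If $j=3$, then $\kappa<\frac12$, so $\int_z^\infty\varphi^2/r^2\le C\varphi(z)^2/z$. The claim follows from $\varphi^2\le Ce^{(1-\kappa)\varphi}$.

If $j=2$, then $\varphi_2^{-3}\le CB\le C/r$, so $\varphi(z)\ge z^{1/3}/C$ and $z\le Ce^{(1-\kappa)\varphi(z)}$. The claim follows because $\int_1^\infty\varphi^2/r^2<\infty$.

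Finally, $\varphi(z)\le\varphi_2(r)$ for $r\ge z/4$. Fubini's theorem and (14) give
$$
\int_{[1,\infty)}ze^{\varphi(z)}\,\nu_1(dz)\le\frac43\int_{1/4}^\infty\tau(r)\,e^{\varphi_2(r)}\,dr<\infty .\qquad∎
$$

### 5.2 Construction of a stationary super-solution

When $\theta>0$, we write $\delta'=\min(\delta,\theta)$.

**Proposition 3.** *Assume* (T) *and* (H)*, and let $c=0$. There is a profile $W$ such that $W\le\delta$ near $+\infty$ and $a_W\in L^1\cap L^\infty$.*

*Proof.* By Lemma 2, it suffices to estimate $a_W(r)$ for large $r$.

If $\theta>0$, take a nonincreasing profile equal to $\delta'$ on $[1,\infty)$. Then $a_W(r)\le\tau(r-1)/\delta'$ for $r>2$. This is integrable because $2\tau\le\Xi$.

If $\theta=0$, take a profile equal to $e^{-\varphi}$ on $[1,\infty)$, with $\varphi$ from Lemma 6. Let $r\ge2$ and $0<z\le r/2$. By (11), $\varphi(y)/y$ is nonincreasing. Since $r-z\ge z$,
$$
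\varphi(r)-\varphi(r-z)\le\kappa z\,\frac{\varphi(r-z)}{r-z}\le\kappa\,\varphi(z).
$$
Using (11) again, we get
$$
\sup_{[r-z,r+z]}|W''|\le C\,\frac{\varphi(r)^2}{r^2}\,e^{\kappa\varphi(z)}\,W(r).
$$
The jumps with $z>r/2$ contribute at most $2\tau(r/2)$ to $LW(r)$. It follows that $a_W(r)$ is bounded by a constant times the sum of (13) and
$$
H(r)=\frac{\varphi(r)^2}{r^2}\int_{[1,r/2]}z^2e^{\kappa\varphi(z)}\,\nu_1(dz).
$$
By (12) and Fubini's theorem, $H$ is integrable. For $z\le r/2$, monotonicity gives $\varphi(r)^2/r^2\le\frac2r\int_z^\infty\varphi(y)^2y^{-2}dy$. Hence (12) also yields $H(r)\le C/r$. ∎

### 5.3 Construction of super-solutions for a zone of finite width

**Proposition 4.** *Assume one of the following:*

*(i) $\theta>0$, $\int_1^\infty\tau<\infty$ and $c<0$;*

*(ii) $\theta>0$, $\int z^2\,\nu_1(dz)<\infty$ and $c=0$;*

*(iii) the hypotheses of Theorem 4 hold with $\alpha(p-1)=p$, and $c>c_*$.*

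*Then there are $\lambda$ and $\ell$ such that the control* (2) *gives $X(t)\le ct+\ell$.*

*Proof.* By Lemma 2, it is enough to find a profile with $W\le\delta$ and $LW+cW'+f(W)\le0$ near $+\infty$. We prescribe $W(y)$ for large $y$ and extend it to a profile in any way.

(i) Take $W(y)=\delta'-K\int_y^\infty h$, with $K=2C_0/|c|$. For large $y$ we have $f(W)=0$, $cW'=-2C_0h(y)$, and $|W''|\le16Kh(y)/y$ on $[y/2,3y/2]$. Lemma 3(i) and (iv) give
$$
LW(y)\le C_0h(y)\big(1+16Kyh(y)\big)\le2C_0h(y).
$$

(ii) Let $q(y)=\int z^4(y^2+z^2)^{-2}\,\nu_1(dz)$. This function is smooth and nonincreasing for $y>0$. It satisfies $\tau(y/2)\le25q(y)$ and $\int_0^\infty yq(y)\,dy=\frac12\int z^2\,d\nu_1<\infty$. Take
$$
W(y)=\delta'-K\int_y^\infty(r-y)\,q(r)\,dr,
$$
so that $W''=-Kq$. For large $y$ and $z\le y/2$, the second difference of $W$ at $y$ is at most $-\frac12Kq(y)z^2$. Hence
$$
LW(y)\le-Kq(y)\Big(\sigma+\frac12\int_{(0,y/2]}z^2\,d\nu_1\Big)+50\,q(y).
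$$
The bracket has a positive limit. If $K$ is large, the right side is therefore nonpositive for large $y$.

(iii) We use an algebraic tail, as in [4, 11]. An elementary minimization gives
$$
\Phi_0(m):=\min_{w>0}\frac{m+f_0w^p}w=\frac p{p-1}\big((p-1)f_0\big)^{1/p}m^{1-1/p},\qquad c_*=(p-1)\Phi_0(\tau_0). \tag{15}
$$
Let $w_*$ be the minimizer for $m=\tau_0$, and take $W(y)=w_*y^{1-\alpha}$. Here $\alpha-1=1/(p-1)>0$. For $0<\eta<\frac12$, the contributions to $LW(y)$ are as follows:

- diffusion and the jumps $z\le y/2$ give $O(y^{1-\alpha}h(y))$, which is $o(y^{-\alpha})$ by Lemma 3(iv);
- the jumps $y/2<z\le(1-\eta)y$ give at most $W(\eta y)\tau(y/2)=o(y^{-\alpha})$;
- the longer jumps give at most $\tau((1-\eta)y)$.

Since $\eta$ is arbitrary, $LW\le(\tau_0+o(1))y^{-\alpha}$. Thus, for large $y$,
$$
LW+cW'+f(W)\le\Big(\frac{w_*(c_*-c)}{p-1}+o(1)\Big)y^{-\alpha}<0 .\qquad∎
$$

## 6 Conclusion of the proofs

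### 6.1 Proof of Theorem 1

Point (ii) follows from Proposition 3 and Lemma 2.

For (i), assume that (T) fails. If $\int_1^\infty\tau=\infty$, Proposition 2 shows that $c(a)=+\infty$ whenever $M(a)<\infty$. Assume then that $\int_1^\infty\tau<\infty$. This forces $\theta=0$, since otherwise $\Xi(r)\le C(\tau(r)+r^{-2})$.

We claim that there are calibrations with arbitrarily large flux. If $\int_1^\infty\sqrt{\gamma_*}=\infty$, this is Lemma 5. Otherwise $\Phi(0)=0$, and Lemma 1 gives $\sum_j\Phi(\tau(j))=\infty$. Take $b=\frac34$ in (8), and consider separately $w\le\varepsilon$, $\varepsilon\le w\le\frac12$ and $\frac12\le w\le\frac78$. This gives
$$
\Phi_\varepsilon(m)\ge C^{-1}\min\big(m/\varepsilon,\ \Phi(m),\ 1\big),
$$
with $C$ independent of $\varepsilon$ and $m$. Hence $\sum_j\Phi_\varepsilon(\tau(j))\to\infty$ as $\varepsilon\to0$, and Lemma 4 proves the claim.

Choose a calibration with $J>M+1$, let $\varepsilon$ be its level, and set $\beta=1/\ln(1+1/\varepsilon)$. A control with $M(a)\le M$ and $c(a)<\beta$ would contradict (9). ∎

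### 6.2 Proof of Theorem 2

Sufficiency is Proposition 4(i). Conversely, suppose that $M(a)<\infty$ and that $X(t)\le-\beta t$ for some $\beta>0$ and all large $t$. Proposition 2 gives $\int_1^\infty\tau<\infty$. Assume for contradiction that $\theta=0$.

Fix a smooth function $\omega$ equal to $1$ on $(-\infty,-4]$ and to $0$ on $[-1,\infty)$, with $\omega'<0$ in between. Apply (6) with $\eta=\frac12$ and $\zeta(y)=\omega(y-4)-\omega(y/R)$, and let $R\to\infty$. By Lemma 3(iv) and monotone convergence,
$$
\frac12\int_0^T\!\!\int_{\{x_1<0\}}\frac{f(u)}{u+\varepsilon}+\int_{\{x_1<0\}}\ln\frac{1+\varepsilon}{u(T)+\varepsilon}\le CT\qquad\text{for }T\ge T_\varepsilon, \tag{16}
$$
with $C$ independent of $\varepsilon$.

The second term shows that $\{x_1<0,\ u(T)\le\varepsilon\}$ has measure at most $CT/\ln\frac1{2\varepsilon}$. Fix $\varepsilon$ so that this is at most $\beta T/2$. For all large $T$, the set $\{x_1<0,\ \varepsilon<u(T)\le\delta\}$ then has measure at least $\beta T/2$. Since $\min_{[\varepsilon,\delta]}f>0$, the first term of (16) grows at least like $T^2$. This is a contradiction. ∎

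### 6.3 Proof of Theorem 3

Sufficiency is Proposition 4(ii). For the converse we use a test function that mimics the overshoot of a symmetric random walk, which is classically tight only under finite variance.

Let $a\le\lambda$ be supported in $\{|x_1|\le\ell\}$, and suppose that it stops the invasion. After enlarging $\ell$, we have $u\le\delta$ on $\{x_1>\ell\}$ for large times. Proposition 2 gives $\int_1^\infty\tau<\infty$. Average $u$ and $f(u)$ over $(0,T)\times\mathbb T$. Along a sequence $T\to\infty$, these averages have weak-$*$ limits $\bar u$ and $F$ in $L^\infty(\mathbb R)$.

**Step 1: The population persists on the left.** Take a calibration with $J>0$. Apply (7) with $\eta=\frac12$ and $\zeta=\omega_R-\omega_{R'}$, where $\omega_R=\omega(\cdot/R)$, $R>\ell$ and $R'>4R$. On the support of $\zeta$ we have $a=0$ and $u_0=1$, so $\mathcal B\le4T\mathcal E(\zeta)$.

Let $R'\to\infty$ with $T$ fixed. By (4), the left ramp contributes $T$ in the limit to the integral in (7). Hence
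$$
\frac J{2T}\int_0^T\!\!\int\big(1-G(u)\big)\,|(\omega_R^2)'|\le C\big(\mathcal E(\omega_R)+R^{-1}\big). \tag{17}
$$
The right side is independent of $T$ and tends to $0$ as $R\to\infty$.

**Step 2: A test function.** Use the coordinate $y=x_1-\ell-1$. Let $\chi$ be a smooth even probability density, supported in $[-1,1]$ and nonincreasing on $[0,1]$. Put $\Theta=\chi*y_+$. The second difference of $y_+$ is $(z-|y|)_+$, so
$$
Q:=L\Theta=\sigma\chi+\chi*\int(z-|\cdot|)_+\,\nu_1(dz).
$$
The function $Q$ is bounded, even and positive near $0$. It is nonincreasing on $[0,\infty)$, convex on $[1,\infty)$, and tends to $0$ at infinity. Its integral is $\sigma+\int z^2\,d\nu_1$.

For $\psi\in C_c^\infty$ supported in $\{y\ge-1\}$, testing (1) and averaging in time gives $\int\bar u\,L\psi+\int F\psi=0$. The function $\psi_R=\Theta-\Theta(\cdot-R)$ is nonnegative, supported in $\{y\ge-1\}$, and equal to $R$ for large $y$. Cut it off at a scale tending to infinity. Lemma 3(iv) and Fatou's lemma give
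$$
\int\bar u(y)\big(Q(y)-Q(y-R)\big)\,dy+\int F\psi_R\le0 . \tag{18}
$$

**Step 3: The second moment is finite.** Suppose that it is not. Then $\tau(1)>0$, so Lemma 4 provides calibrations with $J>0$ and $G(w)\le w/b$, for $b$ arbitrarily close to $1$. By (17), the mean of $1-\bar u$ over $\{-3R<x_1<-2R\}$ tends to $0$. Therefore
$$
\frac1r\int_{-r}^0(1-\bar u)\,dy\longrightarrow0\qquad\text{as }r\to\infty . \tag{19}
$$
Let $n_R=\int_0^RQ$, which tends to infinity. On $\{y<0\}$, the weight $Q(y)-Q(y-R)$ is nonnegative, is bounded by $Q(0)$, and has mass $n_R$. By convexity it is nonincreasing in $|y|$ for $y\le-1$. Decomposing it into level sets and using (19), we obtain
$$
\int_{-\infty}^0\bar u(y)\big(Q(y)-Q(y-R)\big)\,dy=(1-o(1))\,n_R .
$$
The weight is negative only for $y>R/2$, where $\bar u\le\delta$. Its negative part has mass $\int_{-R/2}^{R/2}Q\le2n_R$. Thus (18) gives $1\le2\delta$, a contradiction.

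**Step 4: We have $\theta>0$.** Suppose that $\theta=0$. By Step 3, $Q$ is integrable, so (18) shows that $F$ is integrable near $+\infty$. For each $\eta>0$ we have $w\le\eta+C_\eta f(w)$ on $[0,\delta]$. Hence $\bar u\le\eta+C_\eta F$ on $\{y>-1\}$, and it follows that $\int\bar u(y)Q(y-R)\,dy\to0$ as $R\to\infty$.

By (18), $\int\bar uQ=0$, so $\bar u$ vanishes near $x_1=\ell+1$. As $\ell$ may be increased, $\bar u$ vanishes on a right half-line.

On the other hand, Lemma 5 and (17) show that $\bar u\not\equiv0$, because $G(w)\le Cw$. Since $a\le\lambda$, we have $u(t+1)\ge e^{-\lambda}P_1u(t)$, and so $\bar u\ge e^{-\lambda}P_1\bar u$. The law of $Y_1$ is symmetric with unbounded support. Thus $\bar u$ cannot vanish on a half-line, a contradiction. ∎

### 6.4 Proof of Theorem 4 and Corollary 1

If $\alpha(p-1)>p$, then (T) holds by Lemma 1, and (H) holds with $g=u^{p-1}$. The infimum is at most $0$ by Theorem 1, and at least $0$ by Theorem 2.

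Assume that $\alpha(p-1)\le p$. Fix $0<\eta<\frac15$ and take $b=1-\eta$ in (8). Choose $w_0\in(0,\eta]$ such that $f(w)\ge(1-\eta)f_0w^p$ on $[0,w_0]$. For $\varepsilon\le\eta w_0$, the expression minimized in (8) is at least

- $\eta m/(8\varepsilon)$, if $w\le\varepsilon/\eta$;
- $(1-5\eta)\Phi_0(m)$, if $\varepsilon/\eta\le w\le w_0$;
- $\frac12\min_{[w_0,b']}f$, if $w_0\le w\le b'$.

By (15), there are $K,m_0>0$, independent of $\varepsilon$, such that
$$
\Phi_\varepsilon(m)\ge(1-5\eta)\,\Phi_0(m)\qquad\text{for }K\varepsilon^p\le m\le m_0 .
$$
This applies to $m=\tau(j)$ for $C\le j\le\varepsilon^{-p/\alpha}/C$. Moreover $\Phi_0(\tau(j))\sim\Phi_0(\tau_0)\,j^{-\alpha(p-1)/p}$. Consequently
$$
\liminf_{\varepsilon\to0}\frac1{\ln(1/\varepsilon)}\sum_{j\ge1}\Phi_\varepsilon(\tau(j))\ge
\begin{cases}
(1-5\eta)\,c_*&\text{if }\alpha(p-1)=p,\\
+\infty&\text{if }\alpha(p-1)<p.
\end{cases}
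$$
By Lemma 4 and (9), the left side is at most $c$ whenever $0<c<\infty$ and some control of finite effort has $c(a)<c$. Letting $\eta\to0$ proves both lower bounds. Proposition 4(iii) gives the matching upper bound in the critical case.

For the fractional Laplacian, $\tau(r)$ is a constant multiple of $r^{-2s}$. Corollary 1 therefore follows from Lemma 1 and Theorems 1–3. ∎

## Appendix: The two parts of the integral test

We prove Lemma 1. Let
$$
\Psi(r)=\inf_{0<u\le1/2}\Big\{\frac{f(u)}u+\Big(\frac{\ln u}r\Big)^2\Big\}.
$$
Clearly $\Xi\ge\max(\Phi\circ\tau,\Psi)$. Given competitors $u_1$ for $\Phi(\tau(r))$ and $u_2$ for $\Psi(r)$, the competitor $\max(u_1,u_2)$ shows that $\Xi\le\Phi\circ\tau+\Psi$. It remains to compare $\int_1^\infty\Psi$ with $\int_1^\infty\sqrt{\gamma_*}$.

The function $\gamma_*$ is nonincreasing. If it vanishes somewhere, both integrals are finite. Otherwise set
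$$
\gamma_j=\gamma_*(2^j),\qquad r_j=2^j/\sqrt{\gamma_j},\qquad s_j=2^j\sqrt{\gamma_j},
$$
and note that $r_{j+1}\ge2r_j$. On $[r_j,r_{j+1}]$ we have
$$
\frac{4^j}{r^2}=\min\Big(\gamma_j,\frac{4^j}{r^2}\Big)\le\Psi(r)\le\gamma_{j+1}+\frac{4^{j+1}}{r^2}.
$$
Hence $\frac12s_j\le\int_{r_j}^{r_{j+1}}\Psi\le s_{j+1}+4s_j$. By Cauchy's condensation test, $\sum_js_j$ converges if and only if $\int_1^\infty\sqrt{\gamma_*}$ does. ∎
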